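\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.} }
\begin{document}

\begin{center}
{\Large\bf A Galois Theory for the Hierarchy of Maps\\ Between Continua}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\pi(X)$ be the profinite group that classifies the finite coverings of a continuum $X$. A co-existential map between continua induces an epimorphism of these groups. We call $X$ {\it pseudo-closed\/} if, conversely, every map of a continuum onto $X$ that induces an epimorphism is co-existential. We determine Bankston's hierarchy of maps on this class, and find that it is governed by $\pi$ just as the model theory of pseudo algebraically closed fields is governed by the absolute Galois group. The results are:
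$(i)$ a nondegenerate continuum is pseudo-closed if and only if it is hereditarily indecomposable, its monotone images have dimension $\leq 1$, and its proper subcontinua have only trivial finite coverings;
$(ii)$ two pseudo-closed continua are co-elementarily equivalent if and only if their groups are equivalent in the sense of Cherlin, van den Dries and Macintyre;
$(iii)$ a surjection between pseudo-closed continua is of level $\geq k+1$ if and only if it induces an epimorphism of level $\geq k$; and
$(iv)$ the groups of the metrizable pseudo-closed continua are exactly the second countable projective profinite groups.

In particular we classify the pseudo-solenoids, and the hereditarily indecomposable Lakes of Wada continua, up to co-elementary equivalence.
\end{abstract}

\noindent
{\it A.M.S. Subject Classification\/} (2020): 03C20, 03C66, 12E30, 20E18, 54C10, 54F15, 54F45.

\section{Introduction.}\label{1}

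In \cite{Ban3} Bankston arranged the continuous surjections between compacta in a hierarchy of levels, dual to the hierarchy of embeddings that preserve formulas with $k$ blocks of quantifiers. Away from the Boolean spaces it is hard to find the level of a given map, or to decide whether two given spaces are co-elementarily equivalent. There are many invariants that tell continua apart, but few theorems that declare them equivalent; one such says that all generalized arcs are \cite{Ban2}. Work on hereditarily indecomposable continua has centered on the co-existentially closed ones. Every co-existentially closed continuum is one-dimensional \cite{Ban3} and hereditarily indecomposable \cite{Ban4}. Eagle, Goldbring and Vignati \cite{EGV} proved that the pseudo-arc is an example, and Eagle and Lau \cite{EL} used $K$-theory to exclude all pseudo-solenoids but one.

Our purpose is to give a complete invariant, both for spaces and for the levels of maps, on a class that contains the pseudo-arc, the pseudo-circle, the pseudo-solenoids and the hereditarily indecomposable Wada continua. The class is described topologically in \ref{4.5}, the main theorem is \ref{5.4}, and the values of the invariant are found in \ref{6.2}. The plan comes from the theory of pseudo algebraically closed (PAC) fields, due to Ax \cite{Ax}, Jarden and Kiehne \cite{JK}, Lubotzky and van den Dries \cite{LD}, and Cherlin, van den Dries and Macintyre \cite{CDM}; see \cite{FJ}. Continua take the place of fields, and finite coverings that of finite extensions.

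We begin by recalling the tools. A {\bf continuum} is a nonempty connected compactum (compact Hausdorff space), not necessarily metrizable, and a {\bf curve} is a continuum of covering dimension one. Maps are continuous. Given compacta $X_i$, $i\in I$, and an ultrafilter $\D$ on $I$, the {\bf ultracoproduct} $\sum_\D X_i$ is the compactum whose algebra of continuous functions is the Banach ultraproduct of the algebras $C(X_i)$ \cite{Ban1,Ban3}. Maps $a_i$ from the spaces $X_i$ into one compactum $P$ have a {\bf limit} $a:\sum_\D X_i\to P$, and the image of $a$ is the $\D$-limit of the images of the $a_i$. When $P$ is a finite polyhedron, every map $\sum_\D X_i\to P$ is such a limit. If each $X_i$ is $X$ we have the {\bf ultracopower} $XI\backslash\D$, and the limit of the identity maps is the {\bf codiagonal map} $p:XI\backslash\D\to X$.

Closed sets $A_i\subseteq X_i$ give a closed set $\sum_\D A_i$, which is connected just when almost all $A_i$ are. These sets form a lattice base that includes every clopen set. The singletons among them, the {\bf internal points}, are dense. We often use the cut wire theorem: if no subcontinuum of a compactum meets both of two closed sets, then a clopen set separates them. It has the following consequence.

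\begin{itemize}
\item[(CW)] If a subcontinuum of $\sum_\D A_i$ meets $\sum_\D B_i$ and $\sum_\D C_i$, then for almost all $i$ some subcontinuum of $A_i$ meets $B_i$ and $C_i$.
\end{itemize}

Compacta are {\bf co-elementarily equivalent} ($X\equiv Y$) if they have homeomorphic ultracopowers. A map is {\bf co-elementary} if it is covered, via the codiagonal maps, by such a homeomorphism. A map $f:Y\to X$ is of {\bf level} $\geq 0$ if it is onto, and of {\bf level} $\geq k+1$ if $f\circ h$ is co-elementary for some $h$ of level $\geq k$. Maps of level $\geq 1$ are {\bf co-existential}. From \cite[\S\S2, 4]{Ban3} we take three facts: in the definition of level, $f\circ h$ may be required to be a codiagonal map; a map of every finite level is co-elementary; and (L\"owenheim-Skolem) every map from a compactum into $\R^n$ factors through a co-elementary map onto a metrizable compactum. Being a nondegenerate continuum, having dimension $\leq 1$, and being a hereditarily indecomposable continuum are each preserved by ultracoproducts and by co-existential maps \cite{Ban1,Ban3,HMP}.

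For dimension theory we refer to \cite{Eng}. Note especially that a compactum of dimension $\leq 1$ can be written as $O_0\cup O_1$, where each $O_j$ is a finite disjoint union of open sets that refine a prescribed open cover.

\section{Finite Coverings and Ultracoproducts.}\label{2}

A {\bf covering} is a covering map with a constant, finite, positive number of sheets. For a continuum $X$ with a base point there is a profinite group $\pi(X)$ such that passage to the fiber over the base point identifies the coverings of $X$ with the nonempty finite continuous $\pi(X)$-sets \cite[Theorem 1.15]{Len}. The functor $\pi$ commutes with inverse limits, and on polyhedra it is the profinite completion of the usual fundamental group. A change of base points alters an induced homomorphism $f_*$ only by isomorphisms at its two ends, so we mostly suppress them.

In this paper $X$ is {\bf simply connected} if $\pi(X)$ is trivial. A map $f:Y\to X$ between continua is {\bf regular} if it is onto and every connected covering of $X$ has connected pullback to $Y$. The second condition says that $f_*$ is onto. If a regular map lifts to a connected covering, then that covering has one sheet, since its pullback has a section.

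The inverse limit $\hat X$ of the pointed connected Galois coverings of $X$ is a simply connected continuum, on which $\pi(X)$ acts freely with quotient $X$. For a closed subgroup $H$ we have $\pi(\hat X/H)\cong H$. A pointed map $f:Y\to X$ lifts to an $f_*$-equivariant map $\hat f:\hat Y\to\hat X$, which is onto when $f$ is regular.

\subsection{Lemma.}\label{2.1}
Let $P'\to P$ be a covering of a compactum, and let $b$ be the limit of maps $b_i:X_i\to P$. Then the pullback of $P'$ along $b$ is the ultracoproduct of the pullbacks along the $b_i$. Consequently, co-existential maps between continua are regular.

\pf There is a natural map from the ultracoproduct of the pullbacks to the pullback. If $P'$ is trivial over a closed set $A$, this map is bijective over $\sum_\D b_i^{-1}[A]$, a set containing the preimage under $b$ of the interior of $A$. Such interiors cover $P$, so the map is a homeomorphism. Taking each $b_i$ to be an identity map, we see that codiagonal maps of continua are regular. If $f\circ h$ is regular, then so is $f$. $\dashv$

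\medskip
A profinite group $G$ is {\bf projective} if, for each epimorphism $\Gamma'\to\Gamma$ of finite groups, every homomorphism $G\to\Gamma$ lifts to $\Gamma'$. By a theorem of Gruenberg, every epimorphism of a profinite group onto $G$ then splits \cite[Chapter 22]{FJ}.

\subsection{Lemma.}\label{2.2}
For each $n$ there is a covering of a finite graph $\Theta_n$ of which every $n$-sheeted covering of a curve is a pullback. If $X$ is a curve, then $\pi(X)$ is projective.

\pf Given a covering of $X$, write $X=O_0\cup O_1$ with the covering trivial over each open set $O_j$. It is then described by a locally constant function $\gamma$ from $O_0\cap O_1$ to the symmetric group on $n$ letters. Let $\Theta_n$ be the suspension of that group, with the covering whose transition function along each edge is the permutation naming the edge. Choose $w:X\to[0,1]$ equal to $0$ near $X\setminus O_1$ and to $1$ near $X\setminus O_0$. Our covering is the pullback along $x\mapsto\langle\gamma(x),w(x)\rangle$.

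Likewise a homomorphism $\pi(X)\to\Gamma$ is given, up to conjugation, by a principal $\Gamma$-bundle, and hence by one locally constant function $O_0\cap O_1\to\Gamma$. Such a function lifts to $\Gamma'$. $\dashv$

\medskip
We now recall the first-order theory of profinite groups from \cite{CDM}; details are in the appendix to \cite{Cha}. To $G$ one attaches a many-sorted structure $S(G)$, whose $n$th sort consists of the cosets of the open normal subgroups of index $\leq n$. Its relations record inclusion of the subgroups, inclusion of the cosets, and multiplication in each quotient. These structures form an elementary class, and the epimorphisms $G\to H$ correspond exactly to the embeddings $S(H)\to S(G)$.

We write $G\equiv H$ if $S(G)$ and $S(H)$ are elementarily equivalent. An epimorphism is of {\bf level} $\geq k$ if the dual embedding preserves all prenex formulas with at most $k$ blocks of quantifiers, and is {\bf elementary} if this holds for all $k$. The usual test for embeddings, recalled in \cite[\S2]{Ban3}, reads as follows. An epimorphism $\varphi:G\to H$ is of level $\geq k+1$ if and only if $\varphi\circ\theta$ is elementary for some epimorphism $\theta$ of level $\geq k$. Moreover $\varphi\circ\theta$ may be taken dual to the diagonal embedding of $S(H)$ in an ultrapower.

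\subsection{Proposition.}\label{2.3}
For curves $X_i$, the structure $S(\pi(\sum_\D X_i))$ is the ultraproduct of the structures $S(\pi(X_i))$. In the case of an ultracopower, $p_*$ is dual to the diagonal embedding, and is therefore elementary.

\pf Base the curve $X:=\sum_\D X_i$ at the internal point given by the base points of the factors. By \ref{2.1} and \ref{2.2}, an ultracoproduct of $n$-sheeted coverings is an $n$-sheeted covering of $X$, and its fiber over the base point is the ultraproduct of the fibers. Every $n$-sheeted covering of $X$ arises in this way, because every map $X\to\Theta_n$ is a limit.

A morphism between two coverings may be identified with its graph: a clopen subset of their fiber product whose part over the base point is the graph of a function. The fiber product is pulled back from a covering of some $\Theta_n\times\Theta_m$, so it too commutes with the ultracoproduct. As clopen sets are ultracoproducts of clopen sets, the morphisms over $X$ are exactly the ultraproducts of morphisms over the $X_i$. In particular a covering of $X$ is connected and Galois just when almost all its factors are.

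Finally, an element of the $n$th sort of $S(\pi(X))$ amounts to an isomorphism type of connected Galois coverings with at most $n$ sheets and an ordered pair of points over the base point. (The coset consists of the group elements that take the first point to the second.) The relations of $S(\pi(X))$ are determined by the morphisms and their action on fibers. This gives the first assertion. The second holds because the pullback of a covering along $p$ is its ultracopower. $\dashv$

\section{Sections Over Hereditarily Indecomposable Continua.}\label{3}

A continuum is {\bf hereditarily indecomposable} if any two subcontinua that meet are comparable under inclusion. Every map $f$ from a continuum onto such a continuum is {\bf confluent}; i.e., each component of the preimage of a subcontinuum $L$ maps onto $L$ \cite{Cook}. (For $L$ proper, the component is the intersection of a directed family of strictly larger continua, and their images must contain $L$.)

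Suppose $X$ is also metrizable. A {\bf Whitney map} is a continuous, strictly increasing real function $\mu$ on the hyperspace of subcontinua that vanishes on singletons. Kelley \cite{Kel} showed that each {\bf Whitney level} $B=\mu^{-1}(t)$, $0\leq t\leq\mu(X)$, is a partition of $X$, and that the natural monotone map $X\to B$ is continuous for the Hausdorff metric on $B$. In this section we prove that regular maps onto $X$ are co-existential under the following hypothesis.

\begin{itemize}
\item[(W)] $X$ is a nondegenerate metrizable hereditarily indecomposable continuum, its proper subcontinua are simply connected, and it has a Whitney map all of whose levels have dimension $\leq 1$.
\end{itemize}

A {\bf sheaf} over $X$ is a local homeomorphism $E\to X$, where $E$ need not be Hausdorff. Two sections agree on a relatively open set, and a section over a closed set extends to a neighborhood \cite[II.3.3]{God}. Two sections over a subcontinuum are {\bf linked} if they are joined by a finite chain of sections over that subcontinuum, each agreeing with the next at some point.

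The first lemma is a form of the crookedness studied by Bing \cite{Bing1} and by Krasinkiewicz and Minc \cite{KM}. It plays the part that the lifting of simple folds plays in the work of Hoehn and Oversteegen \cite{HO}.

\subsection{Lemma.}\label{3.1}
Let $E$ be a sheaf over a hereditarily indecomposable continuum, let $C\subseteq A$ be closed sets, and let $U\supseteq C$ be open. Suppose that $s$ is a section over $A$, that $t$ is a section over $C$, and that they agree somewhere on each component of $C$. Then some section over $A$ equals $t$ on $C$ and equals $s$ off $U$.

\pf Shrinking $U$, extend $t$ over $U\cap A$. Let $V$ be the set of points of $U\cap A$ where $s=t$. A continuum in $A$ that meets both $C$ and $A\setminus U$ meets a component of $C$ without lying in it. It therefore contains that component, and so meets $V$. By the cut wire theorem, $A\setminus V$ is the union of disjoint closed sets $P\supseteq C\setminus V$ and $Q\supseteq A\setminus U$. The sets $P\cup V$ and $Q\cup V$ are open in $A$, and their intersection is $V$. Use $t$ on the first and $s$ on the second. $\dashv$

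\medskip
By iteration, the conclusion also holds when $C$ is a continuum and $t$ is merely linked to $s|C$. If $A$ is a continuum too, then the new section is linked to $s$.

\subsection{Theorem.}\label{3.2}
Let $X$ satisfy (W), let $f:Y\to X$ be regular, and let $\sigma:Y\to E$ be a lifting of $f$ to a sheaf over $X$.

$(i)$ Each point of $\sigma[Y]$ lies on a global section.

$(ii)$ Given finitely many open subsets of $E$ that meet $\sigma[Y]$, some global section meets them all.

\pf {\it Ad\/} $(i)$: Call a subcontinuum $L$ {\it good\/} if each point of $\sigma[f^{-1}[L]]$ lies on a section over $L$. For a section $s$, the set of those $y$ with $\sigma(y)=s(f(y))$ is open in the preimage of the domain of $s$. So if $L$ is good, compactness provides
\begin{itemize}
\item[$(*)$] an open set $U\supseteq L$ and sections $s_1,\dots,s_r$ over $U$ whose images cover $\sigma[f^{-1}[U]]$.
\end{itemize}
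Thus the good subcontinua form an open subset of the hyperspace, containing the singletons.

Suppose $X$ is not good. Take a subcontinuum $K$ that is not good, with $\mu(K)$ least, and a point $y_0$ over $K$ such that $\sigma(y_0)$ lies on no section over $K$. The component of $y_0$ in $f^{-1}[K]$ maps onto $K$. It does so regularly, since either $K=X$ or $K$ is simply connected. Also $K$ satisfies (W). Renaming, we may assume that all proper subcontinua of $X$ are good, and it suffices to find a global section through $\sigma(y_0)$.

{\it Step 1: Counting classes.\/} Let $L$ be a proper subcontinuum. For $y\in f^{-1}[L]$, let $m_L(y)$ be the linkage class of the sections over $L$ through $\sigma(y)$. Call these classes, and their members, {\it principal\/}. The function $m_L$ is locally constant, so the number $n(L)$ of principal classes is finite. By confluence, $m_L$ takes all its values on the fiber over any one point of $L$. If $L\subseteq L'$ and $m_L(y)=m_L(y')$, then $m_{L'}(y)=m_{L'}(y')$ by \ref{3.1}. Hence
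\begin{equation}\label{mono}
L\subseteq L'\quad\mbox{implies}\quad n(L')\leq n(L).
\end{equation}

In $(*)$ we may take each $s_i$ to be principal over $L$. Adding sections and shrinking $U$, we may also assume that any two of the $s_i$ that are linked over $L$ are joined by a chain from the list. The list then falls into $n(L)$ groups, one for each principal class. Let $L'$ be close to $L$ in the Hausdorff metric. Then $L'\subseteq U$, and $L'$ meets each of the open sets $\{s_i=s_j\}$ that $L$ meets. So each group lies in a single class over $L'$, and each principal class over $L'$ contains a group. Thus
\begin{equation}\label{usc}
n(L')\leq n(L)\quad\mbox{for all $L'$ near $L$},
\end{equation}
and when equality holds, the groups represent the principal classes over $L'$ bijectively.

Let $n_0$ be the least value of $n$, attained at $L_0$. By (\ref{usc}), the members of the Whitney level of $L_0$ with $n=n_0$ cover a nonempty open set $O$. Choose $t$ strictly between $\mu(L_0)$ and $\mu(X)$, so large that every member of $B:=\mu^{-1}(t)$ meets $O$. Each member of $B$ then contains a subcontinuum with $n=n_0$. By (\ref{mono}), $n=n_0$ throughout $B$. Let $q:X\to B$ be the natural map.

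{\it Step 2: $n_0=1$.\/} Let $X'$ be the quotient of $Y$ that identifies $y$ with $y'$ when $f(y)=f(y')$ and $m_L(y)=m_L(y')$, where $L=q(f(y))$. Fix $L\in B$, with its list and groups, and a small open neighborhood $N$ of $L$ in $B$. For $1\leq k\leq n_0$, let $Y_k$ be the set of points $y$ over $q^{-1}[N]$ for which $\sigma(y)$ lies on a section of the $k$th group. By Step 1, these open sets partition the preimage of $q^{-1}[N]$, and each of them maps onto $q^{-1}[N]$. Their images in $X'$ are disjoint open sets, each mapped bijectively onto $q^{-1}[N]$. These bijections are homeomorphisms, because $X'\to X$ is a closed map. So $X'$ is a connected $n_0$-sheeted covering to which $f$ lifts. Since $f$ is regular, $n_0=1$.

{\it Step 3: Gluing.\/} We now know that each point of $B$ has a neighborhood $N$, and a section over $q^{-1}[N]$ that is principal over every member of $N$. Write $B=O_0\cup O_1$, where each $O_j$ is a disjoint union of open subsets of such neighborhoods. There are then sections $t_j$ over $q^{-1}[O_j]$, principal over every member of $O_j$. As $B$ is metrizable and of dimension $\leq 1$, it is covered by closed sets $B_j\subseteq O_j$ whose intersection $D$ has dimension $\leq 0$. We may assume that $L_*:=q(f(y_0))$ belongs to $B_1$.

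The components of $C:=q^{-1}[D]$ are the members of $D$. Over each of them $t_0$ and $t_1$ are linked, because $n_0=1$. Once its inner terms are extended, a chain linking them over one member links them over all nearby members. Partition $D$ into finitely many clopen sets, each served by one chain, and repeat terms to make the chains equally long. This gives a chain of sections over $C$, from $t_0|C$ to $t_1|C$, whose consecutive terms agree somewhere on every component of $C$. Successive applications of \ref{3.1}, with $A=q^{-1}[B_0]$, turn $t_0$ into a section over $A$ that equals $t_1$ on $C$. Together with $t_1$ on $q^{-1}[B_1]$, it forms a global section that is principal over $L_*$. Over $L_*$ this section is linked to one through $\sigma(y_0)$, and a last use of \ref{3.1} gives a global section through $\sigma(y_0)$.

{\it Ad\/} $(ii)$: The linkage class of the global sections through $\sigma(y)$ is a locally constant function of $y$, hence constant. Suppose $s$ is in this class and meets some of the given open sets, at points over a finite set $F\subseteq X$. Let $O$ be another of the open sets, and let $t$ be a global section through a point of $O\cap\sigma[Y]$. Fix a chain from $s$ to $t$. As $X$ has infinitely many disjoint composants, one of them misses $F$. This composant is dense, so it contains a subcontinuum $L$ that meets $t^{-1}[O]$ and meets each set on which two consecutive terms of the chain agree. By \ref{3.1}, some global section linked to $s$ equals $t$ on $L$ and equals $s$ on $F$. Induction completes the proof. $\dashv$

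\medskip
To pass from sections to ultracopowers we use a standard criterion; compare \cite{EGV}.

\subsection{Lemma.}\label{3.3}
Let $f:Y\to X$ be a map of compacta. Suppose that for all $a:X\to\R^m$, $u:Y\to\R^n$ and $\delta>0$, there is a map $v:X\to\R^n$ such that $\langle a,v\rangle[X]$ and $\langle a\circ f,u\rangle[Y]$ are within Hausdorff distance $\delta$. Then $f$ is co-existential.

\pf Embed $X$ and $Y$ in Tychonoff cubes. Let $I$ be the directed set of triples $i=\langle a,u,\delta\rangle$, where $a$ and $u$ are finite sets of coordinates of the two cubes. Let $v_i$ map $X$ into the cube of $Y$, with $u$-coordinates given by the hypothesis (truncated to $[0,1]$) and with all other coordinates $0$. Let $\D$ contain the final segments of $I$, and let $h$ be the limit of the $v_i$. The image of $\langle p,h\rangle$ and the set $\{\langle f(y),y\rangle:y\in Y\}$ are compact, and have the same projection to each finite set of coordinates. They are therefore equal. So $h$ maps onto $Y$, and $f\circ h=p$. $\dashv$

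\subsection{Corollary.}\label{3.4}
If $X$ satisfies (W), then every regular map $f:Y\to X$ satisfies the hypothesis of \ref{3.3}, and so is co-existential.

\pf By uniform continuity, it is enough to find $v$ whose graph is within $\delta$ of $\langle f,u\rangle[Y]$ in the metric space $X\times\R^n$. Cover this compact set by finitely many boxes $U_i\times B_i$ that meet it and have diameter $<\delta$. Here $U_i$ is open, and $B_i$ is an open ball with center $c_i$. Put $W_x:=\bigcup\{B_i:x\in U_i\}$.

Let $E$ consist of the pairs $\langle x,G\rangle$ with $G$ a component of $W_x$. For $x\in U_i$, let $e_i(x)$ be the pair with $B_i\subseteq G$. Since $W_x\subseteq W_{x'}$ for $x'$ near $x$, any two of the $e_i$ agree on an open set. So $E$ is a sheaf with the $e_i$ as sections. Let $\sigma(y)$ be the pair $\langle f(y),G\rangle$ with $u(y)\in G$. This is a continuous lifting of $f$, and by \ref{3.2}$(ii)$ there is a global section $s$ for which all the open sets $V_i:=\{s=e_i\}$ are nonempty.

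Choose distinct points $x_i\in V_i$, and closed sets $C_i$ covering $X$ with $x_i\in C_i\subseteq V_i$. For $z\in X$ let
$$H_z:=\bigcap\{U_i:z\in U_i\}\setminus\bigcup\{C_i:z\notin C_i\}.$$
Being its own lowest Whitney level, $X$ is a curve. So it has a finite open cover $\{O_\alpha\}$ with no triple intersections, so fine that no member contains two of the $x_i$, and the union of any two intersecting members lies in some $H_z$. Choose $i(\alpha)$ so that $C_{i(\alpha)}$ meets $O_\alpha$, taking $i(\alpha)=i$ when $x_i\in O_\alpha$.

If $O_\alpha\cup O_\beta\subseteq H_z$, then $z\in C_{i(\alpha)}\cap C_{i(\beta)}$. Hence $c_{i(\alpha)}$ and $c_{i(\beta)}$ are joined by a path in $W_z$, and $W_z\subseteq W_x$ for all $x\in H_z$. Map the edges of the nerve of the cover along such paths, using a constant path when $i(\alpha)=i(\beta)$. Let $v$ be the composition of this map with a barycentric map of $X$ into the nerve. Then $v(x)\in W_x$ for all $x$, and $v(x_i)=c_i$. So the graph of $v$ lies in the union of the boxes and meets each of them. $\dashv$

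\section{Pseudo-closed Continua.}\label{4}

A field is PAC just when it is existentially closed in each of its regular extensions. Accordingly, we call a continuum $X$ {\bf pseudo-closed} if every regular map from a continuum onto $X$ is co-existential. The goal of this section is to identify the pseudo-closed continua with the class {\bf P} of nondegenerate continua $X$ such that:

$(a)$ $X$ is hereditarily indecomposable;

$(b)$ every compactum that is a monotone image of $X$ has dimension $\leq 1$; and

$(c)$ every proper subcontinuum of $X$ is simply connected.

\subsection{Remarks.}\label{4.1}
$(i)$ Condition $(b)$ makes $X$ a curve. It has been studied in connection with the dimension of hyperspaces \cite{Lau}, and Lewis \cite{Lew} showed that a hereditarily indecomposable curve may fail it. The metrizable members of {\bf P} satisfy (W).

$(ii)$ A nondegenerate metrizable hereditarily indecomposable continuum whose proper subcontinua are tree-like belongs to {\bf P}. Condition $(c)$ holds because $\pi$ commutes with inverse limits. As for $(b)$, the proper subcontinua of a monotone image are again tree-like \cite{McL}. So its proper closed subsets have dimension $\leq 1$, and the sum theorem applies.

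\medskip
Condition $(b)$ needs a quantitative form before it can pass through an ultracoproduct. Given $a:Z\to\R^n$ and $\epsilon>0$, a {\bf gauge} for $\langle a,\epsilon\rangle$ is a map $w:Z\to[0,1]$ such that, for every subcontinuum $L$,
$$\diam a[L]\leq\epsilon\ \Rightarrow\ \diam w[L]\leq 1/4,\qquad
\diam a[L]\geq 200\epsilon\ \Rightarrow\ w[L]=[0,1].$$
A pointed continuum $\langle Z,z\rangle$ is {\bf tame} if gauges always exist on $Z$, and every covering of a closed set that misses $z$ is trivial. A {\bf bouquet} is a wedge of finitely many circles, pointed at its vertex.

\subsection{Lemma.}\label{4.2}
Bouquets are tame. So are the members of {\bf P}, with any choice of point.

\pf In either case, the components of a closed set that misses the point are simply connected. A covering of such a set is trivial over a clopen neighborhood of each component, hence trivial. It remains to find gauges.

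In a bouquet, cut each loop, starting at the vertex, into consecutive pieces $J_1,\dots,J_m$, with $\diam a[J_k]=2\epsilon$ for $k<m$ and $\diam a[J_m]\leq 2\epsilon$. At the $k$th cut point, $0\leq k\leq m$, let $w$ be the distance from $\min\{k,m-k\}/8$ to the even integers. Interpolate monotonically on each piece. A subcontinuum with $\diam a[L]\leq\epsilon$ contains no $J_k$ with $k<m$. So either it lies in two consecutive pieces, or it lies in the union of the pieces $J_1$, $J_{m-1}$, $J_m$ of the various loops, where $w\leq 1/4$. A subcontinuum with $\diam a[L]\geq 200\epsilon$ contains a segment of one loop whose image has diameter $\geq 100\epsilon$. That segment contains $48$ consecutive pieces, hence $16$ consecutive cut points on the same side of $m/2$. So $w$ takes both values $0$ and $1$ on it.

For $Z\in\mathbf P$, identify two points when they lie in a subcontinuum $L$ with $\diam a[L]\leq\epsilon$. By $(a)$ this is an equivalence relation, and the $a$-image of each class has diameter $\leq\epsilon$. The classes are connected, and the relation is closed because the hyperspace is compact. Let $q:Z\to B$ be the quotient map. By $(b)$ we have $B=O_0\cup O_1$, where each $O_j$ is a disjoint union of open sets $O$ with $\diam a[q^{-1}[O]]<2\epsilon$. Let $w':B\to[0,1]$ be $0$ off $O_1$ and $1$ off $O_0$. If $\diam a[L]\geq 2\epsilon$, then $q[L]$ lies in neither $O_j$. So $w'\circ q$ is a gauge. $\dashv$

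\subsection{Lemma.}\label{4.3}
Let $\langle Z,z\rangle$ be an ultracoproduct of tame continua $\langle Z_i,z_i\rangle$, and let $g:Z\to X$ be co-existential. Then $X$ satisfies $(b)$, and every subcontinuum of $X$ that misses $g(z)$ is simply connected.

\pf Fix a surjection $h:XJ\backslash\E\to Z$ with $g\circ h=p$. Let $q:X\to B$ be a monotone surjection, and let $\mathcal U$ be a finite open cover of $B$. Using a partition of unity, choose $b:B\to\R^n$ and $\epsilon>0$ so that every set whose $b$-image has diameter $\leq 300\epsilon$ lies in a member of $\mathcal U$. Put $a:=b\circ q$. Write $a\circ g$ as the limit of maps $a_i$, choose gauges $w_i$ for $\langle a_i,\epsilon\rangle$, and let $w$ be their limit.

Let $M$ be a subcontinuum of $Z$. If $a\circ g$ has the constant value $c$ on $M$, then $\diam w[M]\leq 1/4$. For otherwise (CW) gives, for almost all $i$, a subcontinuum of $\{|a_i-c|\leq\epsilon/2\}$ on which $w_i$ varies by more than $1/4$. If $\diam a[g[M]]>200\epsilon$, then $w[M]=[0,1]$. For otherwise $M\subseteq\sum_\D w_i^{-1}[T]$ for some proper closed subinterval $T$ of $[0,1]$, and (CW) gives subcontinua of $w_i^{-1}[T]$ whose $a_i$-images have diameter $\geq 200\epsilon$.

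Now write $w\circ h$ as the limit of maps $v_j:X\to[0,1]$. For any subcontinua $L_j$ of $X$, the set $M:=h[\sum_\E L_j]$ is a continuum, and $\langle a\circ g,w\rangle[M]$ is the limit of the sets $\langle a,v_j\rangle[L_j]$. It follows that for almost all $j$ the map $v:=v_j$ varies by less than $1/3$ on each fiber of $q$, and by more than $2/3$ on each subcontinuum $L$ with $\diam a[L]\geq 250\epsilon$. (If not, let the $L_j$ be counterexamples.) Fix such a $v$.

The points of $B$ over which $v<2/3$ throughout, and those over which $v>1/3$ throughout, form two open sets that cover $B$. Shrink them to closed sets $F_0,F_1$ that still cover. The preimage of a component of $F_k$ is a continuum on which $v$ varies by at most $2/3$, so the $b$-image of that component has diameter $<250\epsilon$. Each $F_k$ is therefore a finite disjoint union of closed sets that refine $\mathcal U$. This shows that $\dim B\leq 1$.

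Next let $K$ be a subcontinuum of $X$ that misses $g(z)$, and let $K'$ be a connected covering of $K$. By \ref{2.2} and the Tietze theorem, $K'$ is pulled back from a covering $N'$ of a compact set $N\subseteq\R^3$, along a map $b:X\to\R^3$ that takes $K$ into the interior of $N$. Choose $\varphi:X\to[0,1]$ equal to $0$ on $K$ and to $1$ at $g(z)$. Write $b\circ g$ and $\varphi\circ g$ as limits of maps $b_i$ and $\varphi_i$, and set $A_i:=b_i^{-1}[N]\cap\{\varphi_i\leq 1/2\}$. For almost all $i$ we have $z_i\notin A_i$, so $b_i|A_i$ lifts to $N'$. In the limit, $b\circ g$ lifts on $\sum_\D A_i\supseteq g^{-1}[K]$. Composing with $h$, we find that the codiagonal map $KJ\backslash\E\to K$ lifts to $K'$. That map is regular, so $K'$ has one sheet. $\dashv$

\medskip
Let $\zeta:[-1,4]\to[-1,2]$ be the zigzag that equals $t$ on $[-1,1]$, equals $2-t$ on $[1,2]$, and equals $t-2$ on $[2,4]$.

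\subsection{Lemma.}\label{4.4}
Let $X$ be a continuum, let $x\in X$, and let $a:X\to[-1,2]$ satisfy $a(x)=-1$. There are an ultracoproduct $\langle Z,z\rangle$ of bouquets, a regular map $g:Z\to X$ with $g(z)=x$, and a map $\ell:Z\to[-1,4]$ with $\zeta\circ\ell=a\circ g$.

\pf Embed $X$ in a power of $[-1,2]$, with $a$ as one coordinate. Let $I$ consist of the pairs $i=\langle F,N\rangle$, where $F$ is a finite set of coordinates containing $a$, and $N$ is a connected polyhedral neighborhood of the projection of $X$ in $[-1,2]^F$. Let $N_i$ be the preimage of $N$ in the cube. Direct $I$ by letting $F$ increase and $N_i$ decrease, and let $\D$ contain the final segments. Choose a pointed map $g_i$ from a bouquet $Z_i$ to $\langle N_i,x\rangle$ whose projection to $N$ is onto, and is onto on fundamental groups.

The limit $g$ of the $g_i$ has image $X$. A connected covering of $X$ extends to a covering of some $N_i$. Its restriction to each later $N_j$ is connected, since every component meets the part over $X$. So its pullback to $Z_j$ is connected, and $g$ is regular by \ref{2.1}.

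To obtain $\ell$, we alter each loop without changing its image or homotopy class. There are finitely many intervals on which the coordinate $a$ passes from one of the values $0,1$ to the other while staying strictly between them. Traverse each of these three times: forward, back, and forward. Starting at the vertex, let $\ell_i=a$ until the first such passage. On its three runs let $\ell_i$ be $a$, then $2-a$, then $2+a$. Keep $\ell_i=2+a$ until the next passage, which goes downward; there use the three formulas in the opposite order, and so on. Each loop ends with $\ell_i=a=-1$. So $\ell_i$ is a map on $Z_i$ with $\zeta\circ\ell_i=a\circ g_i$, and we let $\ell$ be the limit. $\dashv$

\subsection{Theorem.}\label{4.5}
A continuum is pseudo-closed if and only if it belongs to {\bf P}. This class is closed under ultracoproducts and co-existential images, and is therefore a co-elementary class.

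\pf We first prove the closure properties of {\bf P}. Nondegeneracy and $(a)$ were dealt with in \S\ref{1}. For $(b)$ and $(c)$ apply \ref{4.2} and \ref{4.3}. In the case of an ultracoproduct, let $g$ be the identity, and let $z$ be an internal point outside a given proper subcontinuum. In the case of a co-existential image, view the domain as an ultracoproduct with one factor, and choose $z$ so that $g(z)$ is outside the given subcontinuum.

Let $X\in\mathbf P$, let $f:Y\to X$ be regular, and let $a,u,\delta$ be as in \ref{3.3}. Factor $a$ as $a_0\circ r$, where $r:X\to X_0$ is co-elementary and $X_0$ is metrizable. Then $X_0\in\mathbf P$, so $X_0$ satisfies (W), and $r\circ f$ is regular. Corollary \ref{3.4} gives a map $v_0$ that serves for $a_0,u,\delta$, and $v_0\circ r$ serves for $a,u,\delta$. Thus $f$ is co-existential.

Conversely, let $X$ be pseudo-closed. It is nondegenerate, because the map of an arc onto a point is regular but not co-existential. The maps $g$ of \ref{4.4} are co-existential, and $x$ is arbitrary, so \ref{4.3} yields $(b)$ and $(c)$. Suppose $A$ and $B$ are subcontinua that meet, with $x\in A\setminus B$ and $x'\in B\setminus A$. Choose $a:X\to[-1,2]$ with $a(x)=-1$, $a(x')=2$, $a\leq 1/2$ on $A$, and $a\geq 1/2$ on $B$. Take $g$ and $\ell$ from \ref{4.4}, and $h$ with $g\circ h=p$. Writing $\ell\circ h$ as a limit, we obtain $\ell':X\to[-1,4]$ with $|\zeta\circ\ell'-a|<1/4$. Now $\ell'(x)<1$, and $\ell'$ omits the value $1$ on $A$, so $\ell'<1$ on $A$. Also $\ell'(x')>2$, and $\ell'$ omits the value $2$ on $B$, so $\ell'>2$ on $B$. This contradiction proves $(a)$. $\dashv$

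\section{Reading Levels From the Group.}\label{5}

By definition, the group decides which maps onto a pseudo-closed continuum are of level $\geq 1$. To reach the higher levels we must realize a prescribed epimorphism by a map, and do so over a given base. This calls for two lemmas. Both use the following observation, which holds because composants are dense: an upper semicontinuous integer-valued function on a continuum is constant if it is constant on each proper subcontinuum.

\subsection{Lemma.}\label{5.1}
Let $X$ be pseudo-closed, and let $H$ be a closed subgroup of $\pi(X)$. The projection $r:\hat X/H\to X$ takes each proper subcontinuum homeomorphically onto a proper subcontinuum. Hence $\hat X/H$ satisfies $(a)$ and $(c)$.

\pf Over a proper subcontinuum $L$ of $X$, the space $\hat X/H$ is the product of $L$ with a Boolean space. So for the first assertion we need only show that a subcontinuum $M$ with $r[M]=X$ is the whole space. As $\hat X/H$ is an inverse limit of coverings, we may assume $H$ is open. By confluence of $r|M$, if $M$ meets a sheet over a proper subcontinuum, then it contains that sheet. So the number of points of $M$ over $x$ is constant on each proper subcontinuum. It is upper semicontinuous, hence constant. Over a small neighborhood of $x$, then, $M$ fills the sheets through its points over $x$. Thus $M$ is open, and is the whole space.

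Condition $(c)$ is now clear. Two proper subcontinua that meet have comparable images, and both lie in one sheet over the larger image. This gives $(a)$. $\dashv$

\medskip
The next lemma corresponds to the fact that a tensor product of fields over an algebraically closed field is a domain.

\subsection{Lemma.}\label{5.2}
Let $X$ be a hereditarily indecomposable continuum all of whose subcontinua, including $X$, are simply connected. If $f:Y\to X$ and $g:Z\to X$ are surjections of continua, then the fiber product $Y\times_XZ$ is connected.

\pf Suppose $\chi:Y\times_XZ\to\{0,1\}$ is continuous and onto. Consider the triples $\langle K,Y',Z'\rangle$ of subcontinua such that $f[Y']=g[Z']=K$ and $\chi$ is not constant on $Y'\times_KZ'$. By compactness and Zorn's lemma there is a minimal one, and we may assume it is $\langle X,Y,Z\rangle$. Products of continua are connected, so $X$ is nondegenerate. For $x\in X$, let $n(x)$ be the number of distinct functions $\chi(y,\cdot)$ on $g^{-1}(x)$, as $y$ ranges over $f^{-1}(x)$.

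These functions partition $f^{-1}(x)$ into finitely many clopen pieces, and the functions $\chi(\cdot,z)$ do the same for $g^{-1}(x)$. Enlarge the pieces to disjoint open sets $Y_1,\dots,Y_{n(x)}$ in $Y$ and disjoint open sets $Z_l$ in $Z$, so that $\chi$ is constant on the part of the fiber product in each $Y_k\times Z_l$. They cover the preimages of an open neighborhood $O$ of $x$. Hence $n\leq n(x)$ on $O$.

Let $L$ be a proper subcontinuum of $X$. All components of $f^{-1}[L]$ and of $g^{-1}[L]$ map onto $L$. By minimality, $\chi$ is constant on the fiber product of a component of the first with a component of the second. These constants form a matrix, and for each $x\in L$ the number of its distinct rows is $n(x)$. So $n$ is constant on $L$, and therefore on $X$.

It follows that each $Y_k$ meets every fiber over $O$, and that different $Y_k$ give different functions there. Identify $y$ with $y'$ when $f(y)=f(y')$ and $\chi(y,\cdot)=\chi(y',\cdot)$. As in Step 2 of \ref{3.2}, the quotient is a connected $n$-sheeted covering of $X$. So $n=1$; that is, $\chi(y,z)$ depends only on $z$. Then $\chi$ descends to a continuous function on $Z$, and must be constant. $\dashv$

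\medskip
We can now prove a topological version of the embedding lemma of Jarden and Kiehne \cite{JK}. The twisted fiber product in the proof is modeled on the field-theoretic construction.

\subsection{Lemma.}\label{5.3}
Let $X$ be a point or a pseudo-closed continuum, and let $f:Y\to X$ and $g:Z\to X$ be pointed regular maps, with $Z$ pseudo-closed. Let $\theta:\pi(Z)\to\pi(Y)$ be an epimorphism with $f_*\circ\theta=g_*$. Then there is a surjection $h:ZI\backslash\D\to Y$, from some ultracopower of $Z$, such that $f\circ h=g\circ p$ and, for a suitable base point, $h_*=\theta\circ p_*$.

\pf The lifts $\hat f$ and $\hat g$ are onto. By \ref{5.1} and \ref{5.2}, the space $V:=\hat Y\times_{\hat X}\hat Z$ is a continuum. Since $f_*\circ\theta=g_*$, the group $\pi(Z)$ acts on $V$ by
$$\gamma\cdot\langle y,z\rangle:=\langle\theta(\gamma)y,\gamma z\rangle.$$
Let $W$ be the quotient continuum, based at the image of the pair of base points. The two projections induce surjections $\alpha:W\to Y$ and $\beta:W\to Z$, with $f\circ\alpha=g\circ\beta$.

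The action on $\hat Z$ is free, so $V\to W$ is the pullback of $\hat Z\to Z$ along $\beta$. The pullback of any connected covering of $Z$ is thus a quotient of $V$. Hence $\beta$ is regular. The projection $V\to\hat Y$ covers $\alpha$ and is $\theta$-equivariant, which says that $\alpha_*=\theta\circ\beta_*$.

As $Z$ is pseudo-closed, there is a surjection $k:ZI\backslash\D\to W$ with $\beta\circ k=p$. Base the ultracopower at a preimage of the base point of $W$, and put $h:=\alpha\circ k$. $\dashv$

\medskip
This brings us to the main result.

\subsection{Theorem.}\label{5.4}
Let $X$ and $Y$ be pseudo-closed continua.

$(i)$ For $k<\omega$, a surjection $f:Y\to X$ is of level $\geq k+1$ if and only if $f_*$ is an epimorphism of level $\geq k$.

$(ii)$ A surjection $f:Y\to X$ is co-elementary if and only if $f_*$ is an elementary epimorphism.

$(iii)$ $X\equiv Y$ if and only if $\pi(X)\equiv\pi(Y)$.

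\pf By \ref{4.5}, all the ultracopowers below are pseudo-closed curves.

{\it Ad\/} $(i)$: Use induction on $k$, for all $X$ and $Y$ at once. The case $k=0$ is \ref{2.1} together with the definition of {\it pseudo-closed}. Assume the statement for $k$.

Let $f$ be of level $\geq k+2$. There is a map $h:XI\backslash\D\to Y$ of level $\geq k+1$ with $f\circ h=p$. By induction $h_*$ is of level $\geq k$, and $f_*\circ h_*=p_*$ is elementary by \ref{2.3}. So $f_*$ is of level $\geq k+1$.

Conversely, let $f_*$ be of level $\geq k+1$. By \ref{2.3} and the test that precedes it, there are an ultracopower $Z$ of $X$, with codiagonal map $g$, and an epimorphism $\theta:\pi(Z)\to\pi(Y)$ of level $\geq k$, such that $f_*\circ\theta=g_*$. Lemma \ref{5.3} gives a surjection $h:ZI\backslash\D\to Y$ with $f\circ h=g\circ p$ and $h_*=\theta\circ p_*$. Since $p_*$ is elementary, $h_*$ is of level $\geq k$. By induction, $h$ is of level $\geq k+1$. Since $g\circ p$ is co-elementary, $f$ is of level $\geq k+2$.

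{\it Ad\/} $(ii)$: This follows from $(i)$ and Bankston's theorem that the maps of every finite level are the co-elementary ones.

{\it Ad\/} $(iii)$: Homeomorphic ultracopowers have isomorphic groups, so one direction follows from \ref{2.3}. If $\pi(X)\equiv\pi(Y)$, then $S(\pi(Y))$ embeds elementarily in an ultrapower of $S(\pi(X))$. By \ref{2.3} this gives an elementary epimorphism $\theta:\pi(Z)\to\pi(Y)$, where $Z$ is an ultracopower of $X$. Apply \ref{5.3} with a point as the base. We obtain a surjection $h:ZI\backslash\D\to Y$ with $h_*$ elementary. By $(ii)$, $h$ is co-elementary, and so $X\equiv Y$. $\dashv$

\section{Which Groups Occur.}\label{6}

To finish the classification we determine the range of the invariant. The first step is the usual construction of existentially closed objects, confined to regular maps.

\subsection{Proposition.}\label{6.1}
Every metrizable continuum $X_0$ is a regular image of a metrizable pseudo-closed continuum.

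\pf We build an inverse sequence $\langle X_m:m<\omega\rangle$ of metrizable continua and regular maps. A {\it task\/} of stage $m$ consists of a map $a:X_m\to\R^k$, taken from a fixed countable dense set, and a member $\mathcal O$ of a fixed countable base for the hyperspace of compact subsets of $\R^{k+n}$. Here $k$ and $n$ are arbitrary. Arrange that each task of stage $m$ is treated at some stage $l\geq m$, as follows. Suppose there are a regular map $Y\to X_l$ and a map $u:Y\to\R^n$ with $\langle a,u\rangle[Y]\in\mathcal O$, where $a$ is pulled back to $Y$. Then let $X_{l+1}$ be the image of $Y$ in $X_l\times\R^n$. Otherwise let $X_{l+1}=X_l$.

Let $X$ be the inverse limit. Its projections are regular, since an inverse limit of connected coverings is connected. Let $f:Y\to X$ be regular, and let $a,u,\delta$ be as in \ref{3.3}. By approximation we may assume that $a$ comes from one of the chosen dense sets. Let $\mathcal O$ be a basic neighborhood of $\langle a\circ f,u\rangle[Y]$, of diameter $<\delta$. When the task $\langle a,\mathcal O\rangle$ was treated, the first alternative applied, as $Y$ shows. The coordinate added at that stage is a map $v$ with $\langle a,v\rangle[X]\in\mathcal O$. So $f$ is co-existential. $\dashv$

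\subsection{Theorem.}\label{6.2}
A profinite group $G$ is isomorphic to $\pi(X)$ for some metrizable pseudo-closed continuum $X$ if and only if $G$ is second countable and projective.

\pf A metrizable continuum is the limit of a sequence of polyhedra, so its group is second countable. The group of a pseudo-closed continuum is projective by \ref{2.2} and \ref{4.5}.

For the converse, note that the group of the Hawaiian earring is the free profinite group of countably infinite rank, which maps onto $G$. By \ref{6.1} there is a metrizable pseudo-closed $X$ with an epimorphism $\pi(X)\to G$. This splits, so we may regard $G$ as a closed subgroup of $\pi(X)$. The continuum $X':=\hat X/G$ is metrizable and has group $G$. By \ref{5.1} it satisfies $(a)$ and $(c)$.

Let $r:X'\to X$ be the projection, and let $\mu$ be a Whitney map for $X$. By \ref{5.1} again, $L\mapsto\mu(r[L])$ is a Whitney map for $X'$. The map $L\mapsto r[L]$ takes each of its levels to a level of $\mu$, with zero-dimensional fibers. By the Hurewicz theorem on maps that lower dimension, the levels for $X'$ have dimension $\leq 1$. So $X'$ satisfies (W), and is pseudo-closed by \ref{3.4}. $\dashv$

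\subsection{Corollary.}\label{6.3}
Assigning to $X$ the theory of $S(\pi(X))$ gives a bijection from the co-elementary equivalence classes of pseudo-closed continua to the complete theories of projective profinite groups.

\pf The assignment is well defined and one-to-one by \ref{5.4}$(iii)$. Projectivity of $G$ is expressed by first-order sentences about $S(G)$, one for each epimorphism of finite groups. So a countable elementary substructure of $S(G)$, for $G$ projective, is $S(H)$ for a second countable projective group $H$. Now apply \ref{6.2}. $\dashv$

\medskip
For finitely generated groups, logic disappears from the statements.

\subsection{Corollary.}\label{6.4}
Let $X$ and $Y$ be pseudo-closed, with $\pi(X)$ topologically finitely generated. Then $X\equiv Y$ if and only if $\pi(X)\cong\pi(Y)$. For a surjection $f:Y\to X$, the following are equivalent: $f$ is of level $\geq 2$; $f$ is co-elementary; $f_*$ is an isomorphism.

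\pf Each sort of $S(\pi(X))$ is finite. Such a structure is its own ultrapower. So it is determined up to isomorphism by its theory, and is existentially closed in no proper extension. Apply \ref{5.4}. $\dashv$

\medskip
A {\bf pseudo-solenoid} is a hereditarily indecomposable limit of a sequence of circles, with bonding maps of nonzero degrees $d_n$. Its {\bf type} is the set of primes that divide infinitely many $d_n$; the pseudo-circle has empty type. By a {\bf Wada continuum} we mean a nondegenerate plane continuum that is the boundary of each of its complementary domains. We allow any number of domains, from $1$ to $\omega$.

\subsection{Corollary.}\label{6.5}
$(i)$ Two pseudo-solenoids are co-elementarily equivalent if and only if they have the same type.

$(ii)$ Two hereditarily indecomposable Wada continua are co-elementarily equivalent if and only if they have the same number of complementary domains.

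\pf {\it Ad\/} $(i)$: The nondegenerate proper subcontinua of a pseudo-solenoid are arc-like, so it is pseudo-closed by \ref{4.1}$(ii)$ and \ref{4.5}. Its group is the limit of copies of $\hat{\mathbb Z}$ under multiplication by the $d_n$. This is the product of the groups of $\ell$-adic integers, over the primes $\ell$ not in the type. Apply \ref{6.4}.

{\it Ad\/} $(ii)$: A point of a Wada continuum outside a proper subcontinuum $L$ lies on the boundary of every complementary domain, so $L$ does not separate the plane. As $L$ has no interior, it is tree-like \cite{Bing2}. Again \ref{4.1}$(ii)$ applies. A continuum with $k$ complementary domains is the intersection of a decreasing sequence of sets, the $j$th obtained from the sphere by removing one disk from each of the first $\min\{j,k\}$ domains. On fundamental groups, each inclusion either is an isomorphism or kills one free generator. So the group of the continuum is free profinite of rank $k-1$ (of rank $\omega$ if $k=\omega$). Free groups of different such ranks have different finite quotients, and \ref{5.4}$(iii)$ finishes the proof. $\dashv$

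\subsection{Remarks.}\label{6.6}
$(i)$ The absolute Galois groups of the PAC fields that contain all algebraic numbers are exactly the projective groups \cite{Ax,LD}. Two such fields are elementarily equivalent just when their groups are equivalent \cite{CDM}. So \ref{6.3} matches the complete theories of these fields bijectively with the co-elementary equivalence classes of pseudo-closed continua. The pseudo-arc corresponds to the complex numbers, and the pseudo-circle to the pseudofinite fields of this kind.

$(ii)$ A continuum is co-existentially closed if and only if it is pseudo-closed and simply connected. Indeed, every map of a continuum onto a simply connected one is regular, while a connected covering with more than one sheet is not. By \ref{2.3}, \ref{4.5} and \ref{6.4}, the co-existentially closed continua thus form a co-elementary class, namely that of the pseudo-arc. It contains every pseudo-solenoid whose type is the set of all primes. So the case of the trivial group answers a question recorded in \cite[\S4]{Ban3}, as well as Problem 5.15 of \cite{EL}.

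$(iii)$ We have not classified all hereditarily indecomposable curves. By \ref{4.5}, if $(b)$ or $(c)$ fails then surjectivity of $f_*$ no longer decides even the first level. When $(b)$ holds and $(c)$ fails, it is natural to ask whether the groups of the subcontinua can be used the way decomposition groups are used for fields with several valuations. We leave this open.

\end{document}
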